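\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}
\def\CA{{\mathcal A}}\def\CE{{\mathcal E}}\def\CH{{\mathcal H}}
\def\CJ{{\mathcal J}}\def\CM{{\mathcal M}}\def\CO{{\mathcal O}}
\def\CS{{\mathcal S}}\def\CW{{\mathcal W}}
\def\e{\varepsilon}\def\del{\partial}\def\delbar{\overline\partial}
\def\bx{{\mathbf x}}\def\by{{\mathbf y}}\def\bz{{\mathbf z}}
\def\fp{{\mathfrak p}}
\def\Re{\operatorname{Re}}\def\dist{\operatorname{dist}}

\begin{document}

\title[Necessity of semi-positivity]{Floer trajectories with doubly covered bubbles and the necessity of semi-positivity}
\author{Claude}
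\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed semi-positive symplectic manifold, the signed count of Floer trajectories of a generic pair $(H,J)$ is a differential. On other manifolds the usual proof is obstructed by multiple covers of spheres of negative Chern number, and virtual counts are used instead.

We prove that the statement itself is false on every such manifold. If a generic $J$ has a sphere of negative Chern number, then for some $H$, and for all pairs near $(H,J)$, a matrix coefficient of $\del\circ\del$ is a finite transverse count and is not zero. Hence Floer's construction over $\Z$ works for generic data if and only if the manifold is semi-positive.

The proof rescales trajectories near a doubly covered bubble. The limit gives an obstruction which involves the 1-jet of the trajectory at the node and the gradient of $H$ along the bubble. This obstruction has a zero along a real hypersurface of Hamiltonians, across which the count jumps by two.
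\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$, and let $\CJ_\omega$ be the space of compatible almost complex structures. Floer \cite{F} defined his boundary operator by counting the index one solutions $u:\R\times S^1\to M$ of
\begin{equation}\label{eq:floer}
\del_\tau u+J\del_tu+\nabla H_t(u)=0
\end{equation}
for generic $J\in\CJ_\omega$ and $H\in C^\infty(S^1\times M)$. Hofer--Salamon \cite{HS} and Ono \cite{On} extended his theory to \emph{semi-positive} manifolds, those with no class $A\in\pi_2(M)$ such that
\begin{equation}\label{eq:negclass}
\omega(A)>0,\qquad 3-n\le c_1(A)<0 .
\end{equation}
The proof by Oh and Zhu \cite{OZ1} that the PSS map \cite{PSS} is an isomorphism is complete in the same range. Outside this range, multiple covers of spheres with $c_1<0$ produce strata of excess dimension in the space of stable trajectories, and one turns to virtual techniques \cite{FO1,LT,P,BX}.

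The excess strata only show that one proof breaks down. Floer's count is affected solely by those stable trajectories which are \emph{limits of smooth ones}. These might still have real codimension two, like the boundary of an irreducible complex variety. We show that they do not, and that the count fails to be a differential as a result.

\subsection{Failure of Floer's construction}

For capped periodic orbits $\bx,\by$ of index difference one, let $n(\bx,\by)$ be the signed number of trajectories from $\bx$ to $\by$ modulo translation, whenever these are regular and finite in number. Let $\CA_H$ be the action, and give all spaces of data the $C^\infty$ topology.

\begin{defn}
Let $R$ be a ring. A pair $(H,J)$ with $H$ nondegenerate is \emph{defective over $R$} if there are capped orbits $\bx,\bz$ of index difference two with the following properties.
\begin{enumerate}
\item The index one trajectories of energy at most $\CA_H(\bx)-\CA_H(\bz)$ which start at $\bx$ or end at $\bz$ are regular and finite in number.
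\item $\sum_{\by}n(\bx,\by)\,n(\by,\bz)\ne0$ in $R$.
\end{enumerate}
\end{defn}

For such a pair, Floer's operator is either undefined in higher energy or has nonzero square. Our main result is the following.

\begin{thm}\label{main}
There is a residual set $\CJ_*\subset\CJ_\omega$ with the following property. Suppose that $J\in\CJ_*$ has a holomorphic sphere of negative Chern number, and that $2\neq0$ in $R$. Then there is a Hamiltonian $H$ such that every pair sufficiently close to $(H,J)$ is defective over $R$.
\end{thm}

It gives the converse of the theorem of Hofer and Salamon.

\begin{thm}\label{iff}
For a closed symplectic manifold the following are equivalent.
\begin{enumerate}
\item $(M,\omega)$ is semi-positive.
\item For a dense set of pairs $(H,J)$, all the integers $n(\bx,\by)$ are defined, and the operator $\del\bx=\sum n(\bx,\by)\by$ satisfies $\del\circ\del=0$.
\end{enumerate}
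\end{thm}

If a class with $c_1<0$ has a nonzero genus zero Gromov--Witten invariant, then every $J$ has a sphere with $c_1<0$, so Theorem \ref{main} applies to every $J\in\CJ_*$. An example is the toric fourfold $\mathbb P(\CO(-1)^{\oplus3}\oplus\CO)\to\C P^1$. Its section with normal bundle $\CO(-1)^{\oplus 3}$ has $c_1=-1$, is regular, and is the only stable map in its class.

\subsection{Doubly covered bubbles and the 1-jet at the node}

Suppose that smooth trajectories converge to a trajectory $u$ with a bubble $\varphi:\C\cup\{\infty\}\to C$ attached at $(0,t)$, where $\varphi$ doubly covers a sphere $C$. We magnify the directions normal to $C$ by the factor used to magnify the domain. For suitable $C$ the limit solves an inhomogeneous linear Cauchy--Riemann equation with a prescribed pole, and solvability forces
\begin{equation}\label{eq:intro}
\Re\Big(2\pi i\,\eta_\infty\big(\del_zu(0,t)\big)-\tfrac12\,\mathrm{p.v.}\!\int_\C\eta\big(\nabla H_t(\varphi)\big)\wedge d\bar\zeta\Big)=0
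\end{equation}
for every $\eta$ in the cokernel of the normal operator of $\varphi$ (Theorem \ref{onejet}).

The first term of \eqref{eq:intro} is linear in the gluing parameter and the second is antilinear. The gluing angle is therefore not free, and bubbling loses one of its two codimensions. We construct a hypersurface of Hamiltonians on which trajectories of index one degenerate in this way (Section \ref{sec:wall}). Crossing it changes one coefficient $n(\bx,\by)$ by $\pm2$ (Theorem \ref{jump}). The other terms in a certain coefficient of $\del\circ\del$ do not change, so that coefficient cannot vanish on both sides.

\begin{rem}
Since the jump is even, we do not decide whether $\del\circ\del=0$ holds generically in characteristic two. The compactness theorem on which Floer's argument rests does fail, whatever the coefficients (Remark \ref{rem:ends}). Throughout, $J$ is independent of $t$, as in \cite{HS}.
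\end{rem}

\subsection{Earlier work and plan of the paper}

The problem of negative multiple covers is discussed in \cite{HS,FO1,MS}. Bai and Xu \cite{BX} observe that no geometric perturbation scheme is known beyond the semi-positive case without further conditions, such as those of \cite{CM}. Their integral theory, which realizes a proposal of Fukaya and Ono \cite{FO2}, uses abstract perturbations with a complex structure in the normal directions. We know of no earlier example of an open set of data on which the classical count is not a differential.

The idea of enhancing a nodal trajectory by a local model, which remembers a 1-jet and the gradient of the Hamiltonian, comes from Oh--Zhu \cite{OZ1}. Their models lie in a tangent space, and ours lie in the normal bundle of the bubble. Normal rescaling near multiple covers, and the bifurcations it detects for closed curves, are due to Taubes \cite{T}; see also Wendl \cite{W} and Bai--Swaminathan \cite{BS}. Obstructions led by a derivative at a node appear for ghost components in the work of Ionel \cite{I}, Zinger \cite{Z} and Doan--Walpuski \cite{DW}. Counting ends by the leading term of an obstruction section is the method of Hutchings--Taubes \cite{HT}.

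Section \ref{sec:review} collects standard facts. In Part 1 we select a sphere, define the obstruction and construct the hypersurface. In Part 2 we prove the rescaling theorem and compute the jump. Part 3 deduces Theorems \ref{main} and \ref{iff}.

\section{Background on Floer's equation}\label{sec:review}

Put $S^1=\R/\Z$, $z=\tau+it$ and $\del_zu=\frac12(\del_\tau u-J\del_tu)$. Then \eqref{eq:floer} reads
$$
\del_{\bar z}u=\nu(t,u),\qquad \nu=-\tfrac12\nabla H .
$$
The linearization of \eqref{eq:floer} is denoted by $D_u$, and the energy is $E(u)=\int|\del_\tau u|^2$. Signs are taken from a coherent orientation \cite{FH}, which orients $\det D_u$ for all maps $u$ with given nondegenerate limits, continuously in the data. A \emph{negative sphere} is a $J$-holomorphic sphere with $c_1<0$. The letter $c$ denotes constants that may change from line to line. We use four standard facts.

\smallskip
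\noindent(F1) For $J$ in a residual set $\CJ_{reg}$, all spaces of simple stable maps of genus zero are transversally cut out. With one marked point and class $A$ they have dimension at most $2n-4+2c_1(A)$ \cite[\S6.2]{MS}. We may also assume that simple negative spheres are embedded, since double points and critical points occur in codimensions $2n-4$ and $2n-2$ \cite{OZ2}.

\smallskip
\noindent(F2) Let $(H_i,J_i)\to(H,J)$ with $H$ nondegenerate. Trajectories of bounded energy subconverge to a chain of \emph{levels}. Each level is a trajectory with bubble trees attached at distinct points, and it can be stationary only if it carries a tree. Energy and index are additive, and a bubble of class $A$ contributes $2c_1(A)$ to the index \cite{HS,FO1}.

\smallskip
\noindent(F3) Let $x$ be an affine coordinate on a small disc in $\R\times S^1$. A solution with small Dirichlet energy on $\varrho_0\le|x|\le\varrho_1$ satisfies
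$$
|x|\,|d_xu|\le c\big((\varrho_0/|x|)^{1/2}+(|x|/\varrho_1)^{1/2}\big)\qquad\text{for }2\varrho_0\le|x|\le\varrho_1/2 .
$$
This is the decay estimate of \cite[\S4.7]{MS}, applied to the graph of $u$.

\smallskip
\noindent(F4) Given $J$ and $K$, there are $\hbar,c_K>0$ such that $\|H\|_{C^2}\le K$ and $E(u)\le\hbar$ imply $\sup|\del_\tau u|\le c_KE(u)^{1/2}$. Indeed, small energy gives uniform local $W^{2,p}$ bounds for $u$, and $\del_\tau u$ then solves a linear elliptic equation with bounded coefficients.

\smallskip
We also need the transversality argument of Floer--Hofer--Salamon \cite{FHS} with jets included. Call a distribution $\chi$ along $u$ a \emph{multiplier} if it is square integrable near the ends and
\begin{equation}\label{eq:mult}
\langle\chi,D_u\xi\rangle=\sum_{z\in F}\Big(\ell_z\big(\xi(z)\big)+\ell_z'\big(\nabla_{\del_z}\xi(z)\big)\Big)
\end{equation}
for all compactly supported $\xi$, where $F$ is finite and $\ell_z,\ell_z'$ are real covectors.

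\begin{lem}\label{FHS}
Let $\chi$ be a multiplier along a non-stationary trajectory $u$ with nondegenerate limits. Let $\chi'$ be zero, or a multiplier along another such trajectory $u'$ which is not a translate of $u$. Suppose that $\langle\chi,\nabla h\rangle=\langle\chi',\nabla h\rangle$ for all $h\in C^\infty(S^1\times M)$ vanishing near finitely many given periodic orbits and slices $\{t\}\times M$. Then $\chi$, $\ell_z$ and $\ell'_z$ vanish.

In particular, $(H,u)\mapsto(u(z),\del_zu(z))_{z\in F}$ is a submersion on the universal moduli space, even when $H$ is varied only by such functions $h$.
\end{lem}

\begin{proof}
By \cite[\S4]{FHS}, the zeros of $\del_\tau u$ are discrete. Moreover, for $(\tau,t)$ in an open dense set, $u(\tau,t)$ lies on none of the given orbits, nor on $u(\R\setminus\{\tau\},t)$, nor on the closure of $u'(\R,t)$, and is not a limit of $u(\cdot,t)$. We may localize $h$ near such a point of the graph. Varying the derivative of $h$ normal to $u(\cdot,t)$ gives $\chi=\lambda\,\del_\tau u$, and varying its values gives $\del_\tau\lambda=0$. By continuity, $\chi=\lambda(t)\del_\tau u$ off $F$.

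The integral $\int_{S^1}\langle\chi,\del_\tau u\rangle\,dt$ is constant for large $\tau$ and tends to zero. So $\lambda$ has a zero, and unique continuation gives $\chi=0$ off $F$. Comparing orders in \eqref{eq:mult} shows that $\chi$ is a sum of point masses. These vanish because the right side does not involve $\nabla_{\del_{\bar z}}\xi$.
\end{proof}

\part{Geometry: the obstruction section and its wall}

\section{Negative spheres of least area}\label{sec:spheres}

Suppose that $J$ has a negative sphere. Let $a$ be the least area of one, and call the negative spheres of area $a$ \emph{minimal}. They are simple. A stable map with $c_1<0$ has a negative component, so Gromov compactness gives:
\begin{equation}\label{eq:mincpt}
\parbox{0.84\textwidth}{if $J_i\to J$, then negative $J_i$-spheres of area at most $a$ subconverge smoothly to minimal $J$-spheres.}
\end{equation}

Let $C$ be an embedded sphere with $c_1(C)=-k<0$. Its normal bundle $N$ has rank $n-1$ and degree $-k-2$, and carries the real linear normal Cauchy--Riemann operator $D=D_C$. Put
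$$
d=\operatorname{ind}D=2n-6-2k,\qquad m=2k+4=2n-2-d\ \ge6 .
$$
We say that an $N^*$-valued $(1,0)$-form $\eta$ \emph{solves the adjoint equation} if
$$
d\Re\eta(\xi)=-\Re(\eta\wedge D\xi)\qquad\text{for all }\xi .
$$
We use the same term for the pull-back $\varphi^*D$ by a holomorphic map $\varphi:\C P^1\to C$, and write $K_\varphi$ for the space of smooth solutions. In the coordinate $\zeta$ on $\C\subset\C P^1$, and in a trivialization of $N$ near $\varphi(\infty)$,
$$
\eta=\big(\eta_\infty+O(|\zeta|^{-1})\big)\,\zeta^{-2}d\zeta,\qquad\eta_\infty\in N^*_{\varphi(\infty)} .
$$

\begin{defn}
An embedded minimal sphere $C$ is \emph{good} if
\begin{itemize}
\item[(G1)] $D$ is onto, and nonzero elements of $\ker D$ have no zeros;
\item[(G2)] $\ker\varphi^*D=\varphi^*\ker D$ for every $\varphi$ of degree two;
\item[(G3)] the antilinear part of $D$ is invertible at some point.
\end{itemize}
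A triple $(C,P,\varphi_0)$ is \emph{good} if $C$ is good, $P\in C$ lies on no other minimal sphere, $\varphi_0$ has degree two and is unramified at $\infty$, $\varphi_0(\infty)=P$, and
\begin{itemize}
\item[(G4)] $\eta\mapsto\eta_\infty$ is injective on $K_{\varphi_0}$.
\end{itemize}
\end{defn}

For a good sphere, the values of $\ker D$ form a real subbundle $V\subset N$ of corank $m$. If $\deg\varphi=2$, then $\operatorname{ind}\varphi^*D=d-m$, so $\dim K_\varphi=m$. Solutions invariant under the deck involution descend to $C$. Hence every element of $K_\varphi$ is anti-invariant, and (G2) says that $\varphi^*D$ has no anti-invariant kernel.

\begin{lem}\label{linear}
Let $C$ be an embedded negative $J$-sphere with $d\ge0$, and let $\varphi_0$ be a double cover unramified at $\infty$. Then \textup{(G1)--(G4)} hold after an arbitrarily small change of $J$ that keeps $C$ holomorphic.
\end{lem}

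\begin{proof}
By changing the normal derivative of $J$ along $C$, we can add to $D$ any small real linear term $A$ of order zero \cite[\S6]{W}. Consider four families of operators:
$$
\begin{array}{lcc}
&\text{index}&\text{parameters}\\
D^*&-d&0\\
\kappa\mapsto(D\kappa,\kappa(y)),\quad y\in C&-m&2\\
\varphi^*D\text{ on anti-invariant sections}&-m&4\\
\eta\mapsto((\varphi_0^*D)^*\eta,\eta_\infty)\text{ on anti-invariant forms}&-d&0
\end{array}
$$
In the third line the parameters are the two branch values. In each case, a nonzero kernel element and a nonzero cokernel element give a section $\kappa$ and a form $\eta$, both nonzero on an open dense set. The form $\Re(\eta\wedge A\kappa)$ descends to $C$, and its integral is nonzero for a suitable $A$ of small support. So the universal space of lines in the kernel is transversally cut out. For generic $A$ its fibre has dimension equal to the index plus the number of parameters minus one. This is negative, so all four families are injective. Condition (G3) is open and dense.
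\end{proof}

\begin{prop}\label{good}
The set $\CJ^\sharp$ of structures admitting a good triple is open. Its closure contains every $J\in\CJ_{reg}$ with a negative sphere.

Given a good triple, there is a ball $B$ about $P$ such that all minimal spheres meeting $B$ are good and close to $C$. They sweep out a submanifold $Z\subset B$ of codimension $m$, and $T_PM/T_PZ=N_P/V_P$.
\end{prop}

\begin{proof}
A good sphere is regular and so persists. By \eqref{eq:mincpt} it stays minimal. Conditions (G1) and (G3) are open. Suppose that (G2) fails for spheres $C_i\to C$ and structures $J_i\to J$, and take anti-invariant kernel elements $\kappa_i$ with $\sup|\kappa_i|=1$. The sections $\kappa_i\otimes\kappa_i$ of $N\otimes_\C N$ descend to $C_i$, vanish at the branch values, and have uniformly bounded $\delbar$. Hence they subconverge uniformly. If the branch values stay apart, the limit of $\kappa_i$ contradicts (G2) for $C$. If they collide, the limit is single valued and vanishes at the collision point, which contradicts (G1). So (G2) is open, and then so is (G4).

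By (G1), the evaluation map on pointed minimal spheres is an embedding near $(C,P)$, for $J$ and for nearby structures. Together with \eqref{eq:mincpt}, this proves the openness of $\CJ^\sharp$ and the assertions about $B$.

Now let $J\in\CJ_{reg}$ have a negative sphere. By (F1) and Lemma \ref{linear}, some nearby structure has a good sphere, and by openness we may take that structure in $\CJ_{reg}$. Pairs of distinct minimal spheres with a common point form manifolds of dimension $(d+2)+(d'+2)-2n<d+2$, where $d'$ is the index of the second sphere. So we can choose a good $C$ and a point $P\in C$ on no other minimal sphere. These conditions are open, and a second application of Lemma \ref{linear} gives (G4).
\end{proof}

We define $\CJ_*$ to be $\CJ_{reg}$ minus the boundary of $\CJ^\sharp$. It is residual. Until the proof of Theorem \ref{iff}, we fix $J\in\CJ_*$ with a negative sphere, a good triple $(C,P,\varphi_0)$, and the ball $B$.

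\section{Local models along a doubly covered sphere}\label{sec:models}

\subsection{The obstruction section}

Consider a stable bubble tree that covers a sphere $C'$ with total degree two. Its component attached to the trajectory is a map $\varphi:\C P^1\to C'$ of degree $j\in\{2,1,0\}$, with the node at $\infty$. The other components have degree one and are attached at a set $S\subset\C$ of $2-j$ points.

\begin{defn}
A \emph{configuration of degree $j$} is a tuple $p=(u,t,C',\varphi,S)$, where $u$ is a non-stationary trajectory, $C'$ is a minimal sphere, $(\varphi,S)$ is as above, and $u(0,t)=\varphi(\infty)\in B$. The pair $(\varphi,S)$ is taken modulo the maps $\zeta\mapsto r\zeta+b$ with $r>0$ and $b\in\C$. The \emph{index} of $p$ is $\operatorname{ind}u-4k$.
\end{defn}

We do not divide by rotations, so $p$ remembers the gluing angle.

For $j=2$ put $K_p=K_\varphi$. For $j=1$ and $S=\{s\}$, let $K_p$ be the space of forms $\eta\in L^{3/2}$ for which there is $\ell\in(N/V)^*_{\varphi(s)}$ with
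$$
\Re\int\eta\wedge\varphi^*D\xi=\ell(\xi(s))\qquad\text{for all smooth }\xi .
$$
By (G1) each $\ell$ determines a unique $\eta$, so again $\dim K_p=m$. In both cases put $v=\del_zu(0,t)^N$, and for $\alpha\in\C$ define $\Theta^\alpha(p)\in K_p^*$ by
\begin{equation}\label{eq:Theta}
\Theta^\alpha(p)(\eta)=\Re\Big(2\pi i\,\alpha\,\eta_\infty(v)+\bar\alpha\lim_{R\to\infty}\int_{|\zeta|\le R}\eta\big(\nu(t,\varphi)^N\big)\wedge d\bar\zeta\Big).
\end{equation}
In the coordinate $x=1/\zeta$, the integrand near $\infty$ is a smooth function times $\bar x^{-2}dx\wedge d\bar x$. So the limit exists, depends smoothly on $(p,H)$, and is bounded by $c\|H\|_{C^2}$ for fixed $\varphi$ and $\eta$. For $j=0$ and $S=\{s_1,s_2\}$, put
$$
\Theta^\alpha(p)=du(0,t)\big(\alpha(s_1-s_2)\big)\in(N/V)_{u(0,t)} .
$$

Write $\Theta=\Theta^1$. A change of representative of $(\varphi,S)$ multiplies it by a positive number. For $|\alpha|=1$, $\Theta^\alpha(p)$ is the value of $\Theta$ on the rotated pair $(\varphi(\cdot/\alpha),\alpha S)$. We call $p$ an \emph{enhanced trajectory} if $\Theta(p)=0$. In that case its rotation $\check p$ by $\alpha=-1$ is enhanced as well.

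For configurations of index $I$, the triples $(u,t,C')$ have expected dimension $I+4k+1-m$. The pair $(\varphi,S)$ contributes $2j+1$, and $\Theta=0$ imposes $m$ equations. Hence
\begin{equation}\label{eq:dim}
\text{enhanced trajectories have expected dimension }I+2j-6\le I-2 .
\end{equation}

\subsection{Dependence on the Hamiltonian along the sphere}

Let $j\ge1$ and $\eta\in K_p$. Change $H$ by a function $h$ supported near a general point of $\{t\}\times C'$, off the graph of $u$. Then $\Theta(p)(\eta)$ changes by $-\frac12\Re\int_{C'}\sigma(\nabla h_t^N)$, where
\begin{equation}\label{eq:sigma}
\sigma=\varphi_*(\eta\wedge d\bar\zeta)=\eta\wedge d\bar\vartheta .
\end{equation}
Here $\vartheta=\zeta$ if $j=1$, and $\vartheta=\zeta-\zeta\circ\iota$ if $j=2$, with $\iota$ the deck involution. If $\eta\neq0$, then $\sigma$ is nonzero on an open dense set. Since $\nabla h_t^N$ is arbitrary, functions $h$ supported near any open subset of $C'$ can change $\Theta(p)$ arbitrarily.

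Let $j=2$, and take an affine coordinate $y$ on $C'$ in which $y_0=\varphi(\infty)$ is finite. After a unique translation of $\zeta$, the graph of $\varphi$ is $(y-y_0)\zeta^2+b\zeta+g(y)=0$, with $b\in\C$ and $g$ affine. The map is unramified at $\infty$ exactly when $b\ne0$, and
\begin{equation}\label{eq:disc}
\vartheta^2=\frac{b^2-4(y-y_0)g(y)}{(y-y_0)^2}.
\end{equation}
Thus, when $b\neq 0$, the function $\vartheta^2$ determines $\varphi$ up to translation and $\zeta\mapsto-\zeta$, and it does so smoothly.

\begin{lem}\label{real}
Let $f$ be meromorphic on a connected branched cover of a good sphere. If $\eta\not\equiv0$ and $\bar f\eta$ both solve the adjoint equation off a finite set, then $f$ is a real constant.
\end{lem}

\begin{proof}
If $f$ is not constant, then $f^{-1}(\R)$ is uncountable. So there is a point off the finite set at which $f$ has a real value $r$, $df\ne0$ and $\eta\ne0$. The solution $(\bar f-r)\eta$ vanishes there, so the equation forces its $\delbar$ to vanish there too. But that derivative is $d\bar f\wedge\eta\neq0$.

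If $f$ is a non-real constant, then $i\eta$ is a solution. By (G3), $\eta$ then vanishes on an open set, and hence everywhere.
\end{proof}

\begin{lem}\label{independent}
Let $p$ have degree two, with $\varphi$ unramified at $\infty$.
\begin{enumerate}
\item Let $p'$ have degree $1$ or $2$ and the same sphere as $p$. If nonzero elements of $K_p$ and $K_{p'}$ give the same $\sigma$, then $\varphi'$ is equivalent to $\varphi$ or to $\zeta\mapsto\varphi(-\zeta)$.
\item Assume that the closure of $u(\R,t)$ meets $C'$ only at the node. Let $\dot p$ be a variation of $p$ with $(\dot t,\dot C',[\dot\varphi])\ne0$. Then functions $h$ supported off the closure of the graph of $u$ can change $d\Theta(\dot p)$ arbitrarily while leaving $\Theta(p)$ fixed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma \ref{real} on a common cover to $f=d\vartheta/d\vartheta'$. It gives $\vartheta=r\vartheta'+\mathrm{const}$ with $r$ real. Since $\vartheta$ is two-valued, $p'$ has degree two. Anti-invariance removes the constant, and \eqref{eq:disc} gives the claim.

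(2) If $\dot t\neq0$, use functions $h$ that vanish at time $t$, with arbitrary time derivative there. If $\dot t=0$ and $\dot C'=\kappa\ne0$, use functions with vanishing 1-jet along $C'$. These change $d\Theta(\dot p)(\eta)$ by $-\frac12\Re\int\sigma(\nabla_\kappa\nabla h_t^N)$, and $\nabla_\kappa\nabla h_t^N$ is arbitrary because $\kappa$ has no zeros.

Finally let $\dot t=0$ and $\dot C'=0$. Suppose that $\Theta(p)(\eta_1)+d(\Theta(\eta_2))(\dot p)$ is unaffected by every $h$, where $\eta_2$ is a local section of the bundle with fibres $K_p$. Differentiating \eqref{eq:sigma} at fixed $y$ gives
$$
(\eta_1+\dot\eta_2)\wedge d\bar\vartheta+\eta_2\wedge\overline{d\dot\vartheta}=0 .
$$
Here $\dot\eta_2$ solves the adjoint equation off the ramification points. If $\eta_2(p)\ne0$, Lemma \ref{real} shows that $\dot\vartheta$ is a real multiple of $\vartheta$. Then $[\dot\varphi]=0$ by \eqref{eq:disc}, contrary to assumption. So $\eta_2(p)=0$, which proves the claim.
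\end{proof}

\section{Construction of the wall}\label{sec:wall}

\subsection{A model Hamiltonian}

\begin{prop}\label{model}
After shrinking $B$, there are a Hamiltonian $H^0$, nondegenerate periodic orbits $x_0,x_1,x_2$, a trajectory $u$ in $B$ from $x_0$ to $x_1$, and a number $E_0>0$ with the following properties.
\begin{itemize}
\item[(W1)] $u$ is regular of index $4k+1$, and $u(0,0)=P$. The closure of the curve $u(\cdot,0)$ meets $Z$ only at $\tau=0$, and $\del_\tau u(0,0)\notin T_PZ$. The map $(u',t)\mapsto u'(0,t)$ is transverse to $Z$ at $(u,0)$.
\item[(W2)] $p_0=(u,0,C,\varphi_0,\emptyset)$ is an enhanced trajectory, and $d\Theta$ is injective at $p_0$.
\item[(W3)] For all pairs near $(H^0,J)$, the trajectories from $x_1$ to $x_2$, both capped inside $B$, form a single regular point of index one. Its energy plus $E(u)$ is less than $E_0$.
\item[(W4)] For $H$ near $H^0$, every broken trajectory of energy at most $E_0$ that starts at $x_0$ or ends at $x_2$ lies in $B$. There is an open shell $\Sigma\subset B$ which meets $C$ and misses $u$ and all periodic orbits of such $H$.
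\item[(W5)] Every nonconstant $J$-sphere has area greater than $E_0$, and no negative sphere has area in $(a,a+E_0]$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: coordinates.} By (G4), the subspace
$$
T'=\{v\in T_PM:\Re\big(i\eta_\infty(v^N)\big)=0\text{ for all }\eta\in K_{\varphi_0}\}
$$
has real codimension $m$, as does $T_PZ$. A real subspace of codimension at least two meets some complex line trivially. Indeed, otherwise the quotient map $\pi$ and the map $\pi J$ would be pointwise dependent, hence proportional, which contradicts $J^2=-1$. By induction a subspace of even codimension has a complex complement, and by analyticity such complements are open and dense. So we can choose coordinates $X=(X_1,\dots,X_n)$ centred at $P$ and unitary there, such that $\C^{k+2}\times0$ is complementary to both $T_PZ$ and $T'$. Let $B=\{|X|<r\}$ with $r$ small, and fix a small $\epsilon>0$.

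\emph{Step 2: a flat model.} Write $X_1=q_1+iq_2$. For $0\le\mu\le\frac14$, define
$$
G=\epsilon\Big(\cos q_1+\frac{q_2^3}3-\mu^2q_2\Big)+\frac12\sum_{l\ge2}s_l(q_1)|X_l|^2
$$
on $\{|q_1|\le4,\ |q_2|\le1,\ |X_l|\le1\text{ for }l\ge2\}\subset\C^n$. Here $s_l=\epsilon$ for $q_1\ge2$, while for $q_1\le1$,
$$
s_l=-3\pi\quad(2\le l\le k),\qquad s_l=-\pi\quad(l=k+1,k+2),\qquad s_l=\epsilon\quad(l>k+2).
$$
Let $\mu>0$, and let $x_0,x_1,x_2$ be the critical points $-i\mu$, $\pi-i\mu$, $\pi+i\mu$ on the $X_1$-axis. They are nondegenerate periodic orbits. The segment from $x_0$ to $x_1$ is a negative gradient line $\gamma$, and we regard it as a trajectory.

The operator $D_\gamma=\del_\tau+i\del_t+\operatorname{Hess}G$ splits along the coordinates. In the first coordinate the Hessian is small, so the kernel and cokernel are independent of $t$. This block is therefore onto, with kernel $\R\dot\gamma$. In the $l$-th coordinate, Fourier expansion shows that the block is onto, with kernel spanned over $\C$ by
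$$
\exp\Big(2\pi\lambda z-\int_0^\tau s_l\Big),\qquad\lambda\in\Z,\quad s_l(0)<2\pi\lambda<\epsilon .
$$
So $k-1$ blocks have two modes, two blocks have one mode, and the others have none. The index is $4k+1$. At $z=0$ we find:
\begin{itemize}
\item[(a)] evaluation $\ker D_\gamma\to\C^n/T_PZ$ has rank at least $m-1$;
\item[(b)] the map $\xi\mapsto(\xi(0),\ \del_z\xi(0)\bmod T')$ is injective on $\ker D_\gamma$.
\end{itemize}
For (b), note that if a nonzero combination of two modes vanishes at $0$, then its $\del_z$-derivative there does not vanish.

\emph{Step 3: transplanting.} For $X_*$ near $\gamma(0)$, extend $G$ to $\C^n$ so that it equals $\epsilon|X-X_*|^2/2$ outside a fixed compact set, with second derivatives bounded uniformly in $\mu$ and $X_*$. Put
$$
H_\rho(X)=\rho^2G(X_*+X/\rho)
$$
on $B$, and extend it to $M$ by a fixed function. In the rescaled coordinates, $J$ and the metric tend smoothly to the flat ones as $\rho\to0$, and $Z$ tends to an affine space. For $\rho$ small in terms of $\mu$, the implicit function theorem gives a point $X_*$ and a gradient line $u$ near $\gamma$ with $u(0)=P$. This $u$ satisfies (a), (b) and all of (W1) except the transversality.

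Fix $m$ autonomous functions supported outside $\overline B$ whose effects on $\Theta(p_0)$ form a basis of $K_{\varphi_0}^*$. Add a combination of them to $H_\rho$ so that $\Theta(p_0)=0$. The functions $H_\rho$ are bounded in $C^2$, so the coefficients are bounded. Thus the resulting Hamiltonian has $C^2$ norm less than some $K$ independent of $\mu$ and $\rho$. We now choose $E_0$, then $\mu$, and then $\rho$.

\emph{Step 4: properties \textup{(W3)--(W5)}.} Let $\Sigma=\{0.4r<|X|<0.6r\}$. Consider a loop that meets $\Sigma$ and solves Hamilton's equation up to an error much smaller than $\epsilon r$. It has diameter $O(\epsilon r)$, so its velocity stays in an open half-space, which is impossible. By (F4), for small $E_0$ no loop of a trajectory of energy at most $E_0$ meets $\Sigma$. This gives (W4). We take $E_0$ small enough for (W5) as well.

A broken trajectory from $x_1$ to $x_2$ as in (W3) has energy $O(\mu^3\rho^2)$. By (F4), its loops solve the rescaled Hamilton equation up to an error $O(\mu^{3/2})$. Let $B_0$ be the closed ball of radius $\frac12$ about $(\pi,0,\dots,0)$ in the rescaled coordinates. For $\mu=0$ the only periodic orbit of $G$ in $B_0$ is the centre, since the Hessian there is $O(\epsilon)$. By Arzel\`a--Ascoli, for small $\mu$ and $\rho$ no loop of our trajectory can lie in $B_0$ and touch its boundary. Hence the trajectory stays in $B_0$.

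For a trajectory in $B_0$, the $t$-derivative $\psi$ has mean zero on circles. Differentiating \eqref{eq:floer} gives, in $L^2$ norms,
$$
2\pi\|\psi\|\le\|\nabla\psi\|=\|\del_\tau\psi+i\del_t\psi\|\le c\rho\|\nabla\psi\|+c(\epsilon+\rho)\|\psi\| .
$$
So $\psi=0$, and the trajectory is a gradient line. The point $x_1$ has Morse index one. One branch of its unstable manifold ends at the local minimum $x_2$, and the other leaves $B_0$. There is therefore exactly one trajectory, and no broken one. It is regular, as in Step 2, so this persists for nearby data. Both energies in (W3) are $O(\rho^2)$, which completes (W3).

The remaining changes of the Hamiltonian will be arbitrarily small.

\emph{Step 5: transversality to $Z$.} By (a), there is a vector $v_0$ which spans $T_PM$ together with $T_PZ$ and the values of $\ker D_u$ at $0$. Lemma \ref{FHS} gives a path of Hamiltonians and trajectories $u_s$ with $u_s(0,0)=P$ and $\del_tu_s(0,0)=sv_0$. For small $s\ne0$, property (W1) holds in full. We restore $\Theta(p_0)=0$ with the functions of Step 3.

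\emph{Step 6: injectivity.} By (W1), the configurations near $p_0$ form a manifold of dimension $(2k-2)+5=m-1$. A tangent vector with $(\dot t,\dot C,[\dot\varphi])=0$ is an element $\xi\in\ker D_u$ with $\xi(0)=0$. For such a vector,
$$
d\Theta(\xi)(\eta)=\Re\big(2\pi i\,\eta_\infty(\del_z\xi(0)^N)\big),
$$
so $d\Theta(\xi)\ne0$ for $\xi\neq0$, by (b). The other tangent lines form a manifold of dimension $m-2$, on which $d\Theta(\dot p)=0$ is a system of $m$ equations. By Lemma \ref{independent}(2) and Sard's theorem, this system has no solution after a generic small change that preserves $u$ and $\Theta(p_0)=0$.
\end{proof}

\subsection{Generic points of the wall}

By (W1) and (W2), for $H$ near $H^0$ the section $\Theta$ has at most one zero $p(H)$ near $p_0$. Its existence is one real equation on $H$, whose solution set we denote by $\CW$. The differential of this equation has the form
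\begin{equation}\label{eq:conormal}
\varpi(h)=\langle\chi,\nabla h\rangle-\tfrac12\Re\ \mathrm{p.v.}\!\int\eta\big(\nabla h_t(\varphi)^N\big)\wedge d\bar\zeta .
\end{equation}
Here $\eta\in K_{p(H)}$ is a nonzero element annihilating the image of $d\Theta$, and $\chi$ is a multiplier along the trajectory of $p(H)$. The covector $\ell'$ of $\chi$ at the node is a nonzero multiple of $\Re(i\eta_\infty)$, so $\chi\ne0$ by (G4).

By \eqref{eq:sigma} there is a function $h_*$ supported in $S^1\times\Sigma$ with $\varpi(h_*)\neq0$. Thus $\CW$ is a smooth hypersurface, which we call the \emph{wall}. For $H\in\CW$, the enhanced trajectories $p(H)$ and $\check p(H)$ have the same underlying stable trajectory $\fp(H)$. It has index one.

Call a bubble tree \emph{exceptional} if some simple negative sphere occurs in it with total multiplicity at least two.

\begin{prop}\label{generic}
A dense set of Hamiltonians near $H^0$ are nondegenerate and satisfy the following.
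\begin{enumerate}
\item Non-stationary trajectories are regular.
\item A level which carries bubble trees, none of them exceptional, has index at least $3$. No periodic orbit meets a negative sphere.
\item Every enhanced trajectory has index at least $2$.
\end{enumerate}
There is also a nondegenerate $H^1\in\CW$, arbitrarily close to $H^0$, which satisfies these conditions with $p(H^1)$ and $\check p(H^1)$ as the only exceptions to \textup{(3)}.
\end{prop}

\begin{proof}
First make the periodic orbits nondegenerate and transverse to the evaluation maps of all simple stable maps. Adding a small multiple of $h_*$ moves the Hamiltonian onto $\CW$, and by (W4) it does not change the orbits. From now on we vary $H$ in a separable Banach space $\CH$ of smooth functions with vanishing 2-jet along the orbits, chosen to contain $h_*$ and to be dense among such functions.

Consider two kinds of moduli problems: non-stationary trajectories with simple stable maps attached at $b\ge0$ distinct points, and enhanced trajectories. Their regularity gives (1), and it gives (3) by \eqref{eq:dim}. For (2), replace each tree by an underlying simple stable map with the same attaching point \cite[\S6.1]{MS}. This does not increase the index $I$ of the level, because the trees are not exceptional. For a non-stationary level, (F1) then gives $I-1-2b\ge0$. A simple stable map that meets an orbit has $c_1\ge2$, which gives the rest of (2).

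It remains to prove that the universal moduli spaces are transversally cut out over $\CH$, and over $\CW$ away from $p(H)$ and $\check p(H)$. The Sard--Smale theorem then finishes the proof. At a given solution, a cokernel element of the linearization at fixed $H$ defines a functional $\varpi'$ on $\CH$. It is the sum of a multiplier term along the trajectory $u'$ and, for an enhanced trajectory $p'$ of degree $1$ or $2$, a term with density $\sigma'$ on $\{t'\}\times C'$. We need $\varpi'\neq0$ for nonzero cokernel elements, and on the wall we also need $\varpi'\ne\varpi$.

The closure of the graph of a trajectory meets any surface $\{t\}\times C'$ in a closed set of measure zero. So the densities $\sigma$ and $\sigma'$ can be read off from the functionals. If $\varpi'=0$, then $\sigma'=0$, so the component of the cokernel element in $K_{p'}$ vanishes. The other components vanish by Lemma \ref{FHS}, which also covers the jet condition in degree $0$.

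Suppose that $\varpi'=\varpi$. Since $\sigma\ne0$, the solution is an enhanced trajectory of positive degree, with the same time and sphere as $p(H)$ and with $\sigma'=\sigma$. By Lemma \ref{independent}(1), its cover is that of $p(H)$ or of $\check p(H)$. Since $\chi\neq0$, Lemma \ref{FHS} shows that $u'$ is a translate of the trajectory of $p(H)$. By (W1) the translation is trivial. Hence $p'$ is $p(H)$ or $\check p(H)$.
\end{proof}

\part{Analysis: normal rescaling and gluing}

\section{One-jet convergence to a doubly covered bubble}\label{sec:conv}

Let $(H_i,J_i)\to(H,J)$. Let $U_i$ be solutions on a fixed disc about $z_*=(0,t)$ which converge to $u$ with one bubble tree at $z_*$. Assume that the tree covers a good sphere $C'$ with total degree two. Choose $z_i\to z_*$ and $\alpha_i\in\C^*$ such that
$$
U_i(z_i+\alpha_i\zeta)\to\varphi(\zeta)\ \text{ on }\C\setminus S,\qquad r_i:=|\alpha_i|\to0,\qquad\alpha_i/r_i\to\alpha ,
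$$
where $\varphi$ is the component attached to $u$. Let $p=(u,t,C',\varphi,S)$.

For Section \ref{sec:glue} we allow an extra term when $\deg\varphi=2$. Let $\CE$ be an $m$-dimensional space of $TM$-valued forms $e(\zeta,x)\,d\bar\zeta$ on $\C\times M$, compactly supported in $\zeta$, such that
$$
\Pi_p:\CE\to K_p^*,\qquad\Pi_p(e)(\eta)=\Re\int\eta\wedge e(\zeta,\varphi)^Nd\bar\zeta ,
$$
is an isomorphism. We allow $U_i$ to solve
\begin{equation}\label{eq:thick}
\delbar_{J_i}U_i=\nu_i(t,U_i)\,d\bar z+e_i(\zeta,U_i)\,d\bar\zeta,\qquad z=z_i+\alpha_i\zeta,
\end{equation}
with $e_i\in\CE$ and $e_i\to0$. In the other degrees we put $e_i=0$.

\begin{thm}\label{onejet}
We have $\Pi_p(e_i)/r_i\to-\Theta^\alpha(p)$. In particular, if the $U_i$ solve Floer's equation, then $\Theta^\alpha(p)=0$.
\end{thm}

The necks are controlled by the following linear estimate.

\begin{lem}\label{neck}
There are universal constants $\beta_*,c>0$ with the following property. On an annulus $\varrho_0\le|x|\le\varrho_1$ with $\varrho_1\ge2\varrho_0$, put
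$$
\beta=\beta_0\big((\varrho_0/|x|)^{1/2}+(|x|/\varrho_1)^{1/2}\big),\qquad\Omega=A_0+A_1|x|,
$$
where $\beta_0\le\beta_*$, $A_0>0$ and $A_1\ge0$. Suppose that $|x|\,|\del_{\bar x}w|\le\beta(|w|+\Omega)$, and that $|w|\le\Omega$ on the boundary. Then $|w|\le c\,\Omega$, and $w$ differs from a holomorphic function by at most $c\beta_0\Omega$.
\end{lem}

\begin{proof}
Let $L=\sup|w|/\Omega$, and put
$$
w_1(x)=\frac1\pi\int\frac{x}{x'(x-x')}\,\del_{\bar x}w(x')\,dA(x') .
$$
Then $w-w_1$ is holomorphic. The function $\Omega$ is nondecreasing in $|x|$, the function $\Omega/|x|$ is decreasing, and $\int\beta|x|^{-2}dA\le c\beta_0$. Splitting the integral at $|x'|=|x|/2$ and $|x'|=2|x|$ therefore gives $|w_1|\le c\beta_0(L+1)\Omega$.

A holomorphic function bounded by $\Omega$ on the boundary is bounded by $c\,\Omega$ inside. To see this, split its Laurent series into nonpositive and positive powers, and use Cauchy's formula, the maximum principle and Schwarz's lemma. We conclude that $L\le c+c\beta_0(L+1)$, which proves the lemma for small $\beta_*$.
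\end{proof}

\begin{proof}[Proof of Theorem \ref{onejet}]
It suffices to prove the assertion along some subsequence of any given subsequence.

\emph{Step 1: the normal coordinate.} Fix a large $R_0$ and a small $\delta$, and let $\Delta_i=\{|z-z_i|\le R_0r_i\}$. Put
$$
\e_i=r_i+|e_i|+\min_{C''}\ \sup_{\Delta_i}\dist(U_i,C''),
$$
where $C''$ runs over the $J_i$-spheres in a small closed neighbourhood of $C'$. Since $C'$ is regular, $\e_i\to0$. The minimizers $C_i$ converge to $C'$.

On $|z-z_i|\le\delta$ write $U_i=\exp_{y_i}w_i$, with $y_i\in C_i$ and $w_i$ normal to $C_i$. In local coordinates adapted to $C_i$, the structure $J_i$ is standard along $w=0$. So the normal component of the equation is
\begin{equation}\label{eq:normal}
\del_{\bar z}w_i=Q_i(U_i)(w_i,\del_tU_i)+\nu_i^w(t,U_i)+\bar\alpha_i^{-1}e_i^w(\zeta,U_i),
\end{equation}
where $Q_i$ is bilinear, with coefficients that converge smoothly. On $C'$, the operator $\del_{\bar z}-Q(\cdot,\del_t\varphi)$ is the local form of $\varphi^*D$.

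\emph{Step 2: the outer neck.} Translate so that $z_i=0$. On $R_0r_i\le|z|\le\delta$ put $b=|z|^{1/2}+(r_i/|z|)^{1/2}$. By (F3), $|z|\,|dU_i|\le cb$ there, with $c$ independent of $i$, $R_0$ and $\delta$. Let $\nu_i^0$ be the value of $\nu_i^w(t,U_i)$ at a point with $|z|=\sqrt{r_i}$. Integration gives $|\nu_i^w-\nu_i^0|\le cb$. Hence $\hat w_i=w_i-\bar z\nu_i^0$ satisfies
\begin{equation}\label{eq:hat}
|z|\,|\del_{\bar z}\hat w_i|\le cb\,(|\hat w_i|+|z|).
\end{equation}
If $R_0$ is large and $\delta$ is small, Lemma \ref{neck} applies and gives
\begin{equation}\label{eq:growth}
|w_i|\le c(\e_i+|z|)\qquad\text{for }|z|\le\delta .
\end{equation}

\emph{Step 3: limits on the components.} By \eqref{eq:normal} and \eqref{eq:growth}, $w_i/\e_i$ subconverges on each component of the tree, away from the nodes. The limits are bounded near the inner nodes, and so extend over them. On a component other than $\varphi$, the domain scale is $o(r_i)$. The inhomogeneous term then disappears, and the limit lies in $\ker D$.

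On an inner neck apply Lemma \ref{neck} with $\Omega=c\e_i$. By (F3), $\beta_0$ becomes arbitrarily small when we trim both ends of the neck. So $w_i/\e_i$ is close to a holomorphic function on the trimmed neck. Such a function has the same mean on both boundary circles and obeys the maximum principle. It follows that the two limits agree at the node, and that $w_i/\e_i$ is uniformly close to their common value on the trimmed neck.

\emph{Step 4: $\e_i\le cr_i$.} Suppose instead that $r_i/\e_i\to0$ along a subsequence. By \eqref{eq:growth}, the limit $\xi$ on the component $\varphi$ is bounded, and so extends over $\infty$. It solves $\varphi^*D\xi=e^Nd\bar\zeta$, where $e=\lim e_i/\e_i$. Since $\Pi_p$ is injective, $e=0$.

By (G2), the limit on every nonconstant component is pulled back from $\ker D$, and on a constant component it is constant. By (G1) and the matching at the nodes, all the limits come from a single $\kappa\in\ker D$. Thus
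$$
\sup_{\Delta_i}|w_i-\e_i\kappa(y_i)|=o(\e_i).
$$
Since $C'$ is regular, there are $J_i$-spheres which are graphs of $\e_i\kappa+o(\e_i)$ over $C_i$. Using them in the definition of $\e_i$ gives $\e_i=o(\e_i)$, a contradiction.

\emph{Step 5: the local model.} We may now put $\xi=\lim w_i/r_i$ on the component $\varphi$, and $e=\lim e_i/r_i$. Then
\begin{equation}\label{eq:limit}
\varphi^*D\xi=(\bar\alpha\,\nu^N+e^N)\,d\bar\zeta,\qquad|\xi|\le c(1+|\zeta|),\qquad\xi(s)\in V\ \text{ for }s\in S .
\end{equation}
To identify the pole, put
$$
\Lambda_i(\varrho)=\frac1{2\pi i}\oint_{|z|=\varrho}w_i\,\frac{dz}{z^2}.
$$
Replacing $w_i$ by $\hat w_i$ does not change this integral. By Step 4, \eqref{eq:hat} and \eqref{eq:growth}, we have $|\del_{\bar z}\hat w_i|\le cb$ on the outer neck. Stokes' theorem gives
$$
|\Lambda_i(\varrho)-\Lambda_i(Rr_i)|\le c(\varrho^{1/2}+R^{-1/2}).
$$
Let $i\to\infty$, and then $\varrho\to0$ and $R\to\infty$. We obtain
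\begin{equation}\label{eq:pole}
\lim_{R\to\infty}\oint_{|\zeta|=R}\xi\,\frac{d\zeta}{\zeta^2}=2\pi i\,\alpha v .
\end{equation}

Let $\deg\varphi\ge1$ and $\eta\in K_p$. Since $\xi(s)\in V$ for $s\in S$, Stokes' theorem gives
$$
\Re\oint_{|\zeta|=R}\eta(\xi)+\Re\int_{|\zeta|\le R}\eta\wedge\varphi^*D\xi=0 .
$$
By \eqref{eq:limit} and \eqref{eq:pole}, the limit of this identity as $R\to\infty$ is $\Theta^\alpha(p)+\Pi_p(e)=0$.

If $\varphi$ is constant, Liouville's theorem gives $\xi=\mathrm{const}+\alpha\zeta v+\overline{\alpha\zeta}\,\nu^N$. The condition $\xi(s_1)-\xi(s_2)\in V$ is then exactly $\Theta^\alpha(p)=0$.
\end{proof}

Let $\CS(H,J')$ be the set of index one trajectories of $(H,J')$ which start at $x_0$ or end at $x_2$ and have energy at most $2a+E_0$.

\begin{cor}\label{compact}
Let $H$ be one of the Hamiltonians of Proposition \ref{generic}, and let $(H_i,J_i)\to(H,J)$. Then any sequence $U_i\in\CS(H_i,J_i)$ subconverges to a smooth regular trajectory or, in the case $H=H^1$, possibly to $\fp(H^1)$.
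\end{cor}

\begin{proof}
Take a limit as in (F2). Suppose first that it contains an exceptional tree. By (W5), this is the only tree, and it covers a minimal sphere with total degree two. The trajectories in the limit have total energy at most $E_0$, so they lie in $B$ by (W4). Hence the sphere is good. The level that carries it is not stationary, by Proposition \ref{generic}(2). By Theorem \ref{onejet}, this level underlies an enhanced trajectory. So it has index at least $2$, unless it is $\fp(H^1)$.

Every other level has index at least $1$, and at least $3$ if it carries a bubble. Since the indices add up to $1$, the claim follows.
\end{proof}

\section{The jump across the wall}\label{sec:glue}

Fix a capping $\bx_0$ of $x_0$. Let $\bx_1$ be the capping of $x_1$ induced by $\fp(H^1)$, and let $\bx_2$ be the capping of $x_2$ induced from $\bx_1$ by the trajectory in (W3).

Choose a path $H_\lambda$, $-1\le\lambda\le1$, in a small neighbourhood of $H^1$, which crosses $\CW$ transversally at $\lambda=0$ and nowhere else. After a small perturbation, we may assume that $H_{\pm1}$ satisfy (1)--(3) of Proposition \ref{generic}, and that the space
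$$
\CM^{para}=\bigcup_\lambda\ \{\lambda\}\times\CM(\bx_0,\bx_1;H_\lambda,J)
$$
of smooth trajectories modulo translation is transversally cut out. It is an oriented one-manifold, and its boundary is finite by Corollary \ref{compact}.

\begin{thm}\label{jump}
$n(\bx_0,\bx_1;H_1)-n(\bx_0,\bx_1;H_{-1})=\pm2$.
\end{thm}

\subsection{A chart at the degenerate trajectory}

Let $\varphi$ be the bubble of $p(H_0)$. We parametrize it so that $0$ and $1$ are unramified points. Choose slices $Y_0,Y_1\subset M$ of codimension two, transverse to the sphere at $\varphi(0)$ and $\varphi(1)$. Choose also a space $\CE$ as in Section \ref{sec:conv}.

The stable trajectory $\fp(H_0)$ has no automorphisms, because $\varphi$ is unramified at the node. Hence a smooth map $U$ close to it has well-defined points $z_0,z_1$ corresponding to $0,1$, with $U(z_l)\in Y_l$. Translate $U$ so that $\Re z_0=0$, and put
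$$
\alpha=z_1-z_0,\qquad\zeta=(z-z_0)/\alpha .
$$
The \emph{thickened moduli space} consists of the triples $(\lambda,U,e)$ which solve \eqref{eq:thick} for $(H_\lambda,J)$, together with the nodal solutions, for which we set $\alpha=0$. Let $X$ be the set of nodal solutions near $(0,\fp(H_0),0)$. We use the following form of the standard gluing theorem at an interior node \cite[\S\S12, 19]{FO1}, \cite{FOOO}, \cite[Appendix C]{P}.

\begin{thm}[Gluing]\label{glue}
Suppose that the thickened equations on the two components and the matching condition at the node are jointly transverse. Then a neighbourhood of the nodal solution in the thickened moduli space is homeomorphic to $X\times\{|\alpha|<r_0\}$, by a map which is the identity on $X$ and has $\alpha$ as its second component. The thickened equation is transverse where $\alpha\neq0$.
\end{thm}

The hypothesis holds here. The tangential part of the linearization at $\varphi$ is onto, and $\CE$ spans the normal cokernel. By (G2), the thickened space of bubbles has the same dimension as the manifold of double covers of nearby minimal spheres. It contains that manifold, so the two coincide near $\varphi$. In particular, every holomorphic sphere near $\varphi$ is such a cover. The values of these covers at $\infty$ fill out $Z$ submersively, so the matching condition is transverse by (W1). Thus $X$ is a manifold of dimension $1+(2k-2)+4=m-1$.

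\subsection{Proof of Theorem \ref{jump}}

Let $o\in X$ be the given nodal solution. For $x\in X$ and $\alpha\in\C$ put
$$
F(x,\alpha)=-\Pi_x^{-1}\Theta^\alpha(x)\in\CE .
$$
Rotation of the bubble identifies $X\times S^1$ locally with the space of pairs $(\lambda,p)$. By (W2) and the transversality of the path to $\CW$, the point $(o,1)$ is a nondegenerate zero of $F$ on the $m$-manifold $X\times S^1$.

The map $F$ is real linear in $\alpha$, and $F(o,i)\ne0$ by nondegeneracy. So, for a small closed ball $X_0$ about $o$, the only zeros of $F$ on $X_0\times S^1$ are $(o,1)$ and $(o,-1)$. We have $F(x,-\alpha)=-F(x,\alpha)$. The antipodal map of $S^1$ preserves orientation, and so does $-1$ on $\CE$, because $m$ is even. The two zeros therefore have the same sign, and
\begin{equation}\label{eq:deg}
\deg(F,X_0\times S^1,0)=\pm2 .
\end{equation}

Next we show that $\CM^{para}\cup\{o\}$ is compact. If the path lies close enough to $H^1$, then Corollary \ref{compact} and a diagonal argument show that every non-smooth limit point of $\CM^{para}$ is close to $\fp(H^1)$. Its bubble is therefore a double cover. By Theorem \ref{onejet}, $\Theta^\alpha$ vanishes at this limit for some unit $\alpha$. Real linearity forces $\alpha$ to be close to $\pm1$. Hence the Hamiltonian lies on $\CW$, and the limit is $o$.

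In the chart of Theorem \ref{glue}, the space $\CM^{para}$ is the set $\{e=0,\ \alpha\ne0\}$. Theorem \ref{onejet}, applied to convergent sequences in the chart, gives
$$
r^{-1}e(x,r\alpha)\longrightarrow F(x,\alpha)\qquad\text{uniformly on }X_0\times S^1\text{ as }r\to0 .
$$
For small $r$, the map $e$ therefore has no zeros on $\del X_0\times\{0<|\alpha|\le r\}$. By \eqref{eq:deg}, its restriction to $X_0\times\{|\alpha|=r\}$ has degree $\pm2$.

Choose such an $r$ which is a regular value of the smooth function $|\alpha|$ on $\CM^{para}$. Removing $X_0\times\{|\alpha|<r\}$ from $\CM^{para}$ leaves a compact oriented one-manifold. The coherent orientation and an orientation of $\CE$ orient the thickened space $X_0\times\{0<|\alpha|<r_0\}$. This space is connected, so its orientation is the product orientation up to one overall sign. Hence the new boundary points have signed count $\pm2$. The whole boundary has signed count zero, which proves the theorem. \qed

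\part{Application: semi-positivity is necessary}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Keep the notation of Section \ref{sec:glue}. By (W3), the action difference of $\bx_0$ and $\bx_2$ is less than $2a+E_0$. So every trajectory which contributes to
$$
q(H,J')=\sum_{\by}n(\bx_0,\by)\,n(\by,\bx_2)
$$
belongs to $\CS(H,J')$. By Corollary \ref{compact} and the implicit function theorem, for pairs near $(H_1,J)$ or $(H_{-1},J)$ these trajectories are regular and finite in number, and $q$ is locally constant.

Now apply Corollary \ref{compact} at $H^1$. The only possible non-smooth limit, $\fp(H^1)$, runs from $x_0$ to $x_1$. Since $x_1\ne x_2$, it is not a limit of trajectories ending at $\bx_2$. It is a limit of trajectories from $\bx_0$ to $\by$ only if $\by=\bx_1$. All the other counts in the sum are therefore constant near $H^1$. By (W3) and Theorem \ref{jump},
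$$
q(H_1,J)-q(H_{-1},J)=\pm2\,n(\bx_1,\bx_2)=\pm2 .
$$
If $2\neq0$ in $R$, at least one of the two values is nonzero in $R$. The corresponding Hamiltonian has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
The implication (1)$\Rightarrow$(2) is the theorem of Hofer and Salamon \cite{HS}, with the orientations of \cite{FH}.

Conversely, suppose that a class $A$ satisfies \eqref{eq:negclass}. Then $n\ge4$. In dimension at least six, every homotopy class of spheres with positive area contains a symplectic embedding, by Gromov's $h$-principle \cite[Theorem 12.1.1]{EM}. Choose a compatible structure which makes such a sphere in class $A$ holomorphic. Its index is $2n-6+2c_1(A)\ge0$, so by Lemma \ref{linear} we may assume that it is regular. Then all nearby structures have a negative sphere, and some of them lie in $\CJ_*$. Theorem \ref{main} gives a nonempty open set of pairs which are defective over $\Z$. This contradicts (2).
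\end{proof}

\begin{rem}\label{rem:ends}
Let $H$ be one of $H_{\pm1}$ with $q(H,J)\ne0$. The space $\CM(\bx_0,\bx_2;H,J)$ is a regular one-manifold. If once-broken trajectories compactified it, then $q(H,J)$ would vanish. So some sequence in it develops a bubble, and by Proposition \ref{generic}(2) and (W5) the bubble tree doubly covers a minimal sphere. Thus sphere bubbling occurs in a one-dimensional moduli space of Floer trajectories for generic data.
\end{rem}

\end{document}
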